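\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\eB}{\mathrm{B}}
\newcommand{\eH}{\mathrm{H}}
\newcommand{\eP}{\mathrm{P}}
\newcommand{\eZ}{\mathrm{Z}}

\begin{document}
\title{Classification of radial solutions to the $\sigma_k$ Yamabe equation
by counting their possible ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang, Han and Yang classified the radial conformal metrics of constant
$\sigma_k$ curvature on annular domains by following the orbits of an ODE
through its phase portraits, one case at a time. This note gives a shorter
proof. A non-periodic solution can tend to only four values at an end of its
domain, and each value dictates the asymptotic behavior there. The
classification follows by counting the values that are available. No phase
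portrait or quadrature is needed. The same argument proves the classification
for negative $\sigma_k$, whose proof was omitted in the original paper.
\end{abstract}

\section{Description of the results}

Let $n\ge3$ and $2\le k\le n$. The subject of this note is the equation
\begin{equation}\label{main}
\sigma_k(A_g)=\epsilon\,2^{-k}\binom nk,\qquad \epsilon\in\{1,-1,0\},
\end{equation}
for a radial $C^2$ metric $g=v^{-2}(|x|)|dx|^2$, $v>0$, on an annulus
$r_-<|x|<r_+$ in $\mathbb R^n$, with $0\le r_-<r_+\le\infty$. Here
\[
A_g=\frac1{n-2}\Big\{Ric-\frac{R}{2(n-1)}g\Big\}
\]
is the Weyl-Schouten tensor, and $\sigma_l(A_g)$ is the $l$-th elementary
symmetric function of the eigenvalues of $g^{-1}A_g$. Scaling $g$ brings any
constant right hand side to the form in \eqref{main}. We write
$A_g\in\Gamma_k^\pm$ when $(\pm1)^l\sigma_l(A_g)>0$ for $1\le l\le k$.

The radial solutions were classified by Chang, Han and Yang \cite{CHY}, and
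their catalog has been used in two directions. In the $\Gamma_k^+$ class, Han,
Li and Teixeira \cite{HLT} proved that every solution with an isolated
singularity is asymptotic to a radial one, and Mazzieri and Segatti \cite{MS}
used the periodic solutions as ends in a gluing construction. In the
$\Gamma_k^-$ class, Li and Nguyen \cite{LN2} used the catalog to show that the
solution of the $\sigma_k$ Loewner-Nirenberg problem on an annulus is not
differentiable.

The proof in \cite{CHY} starts from a first integral. For $\epsilon=1$ it goes
through thirteen subcases. The range of the solution is located from the roots
of an auxiliary function, with six phase portraits as a guide, and a quadrature
is then examined at the ends of that range. The eighteen subcases for
$\epsilon=-1$ are stated without proof. The later treatments of single subcases
in \cite{LN2} and \cite{CGW} follow the same route.

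We keep the first integral and replace the rest. We first list the limits that
a solution can have at an end, and find the asymptotics for each limit once,
for both signs of $\epsilon$ and both parities of $k$. Then we count. If no
limit is available, the solution is periodic. If only one is available, a
non-periodic solution has it at both ends. If two are available, a strictly
monotone solution joins them. Turning points and level curves never have to be
found. The only tools are calculus and the existence, uniqueness and
continuation theorem for ODEs.

Let us first write \eqref{main} as an ODE. As in \cite{CHY}, put $r=|x|=e^t$ and
$v=re^{\xi(t)}$, so that $g=e^{-2\xi}(dt^2+d\omega^2)$ and
\begin{equation}\label{v}
\frac{rv_r}{v}=1+\xi_t,\qquad \frac{r^2v_{rr}}{v}=\xi_{tt}+\xi_t(1+\xi_t).
\end{equation}
We shall work with
\begin{equation}\label{K}
K=e^{2\xi}(1-\xi_t^2),
\end{equation}
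the sectional curvature of the planes tangent to the spheres $|x|=r$. Since
$A_g=v^{-1}\nabla^2v-\frac12v^{-2}|\nabla v|^2|dx|^2$, the eigenvalues of
$g^{-1}A_g$ are $vv_r/r-v_r^2/2=K/2$, taken $n-1$ times, and
$vv_{rr}-v_r^2/2=e^{2\xi}\xi_{tt}-K/2$. Hence
\begin{equation}\label{sl}
\sigma_l(A_g)=2^{-l}\binom nl K^{l-1}
\Big[K+\frac{2l}{n}\big(e^{2\xi}\xi_{tt}-K\big)\Big],
\end{equation}
and \eqref{main} reads
\begin{equation}\label{ode}
2kK^{k-1}e^{2\xi}\xi_{tt}=n\epsilon+(2k-n)K^k .
\end{equation}
As $K_t=2\xi_t(K-e^{2\xi}\xi_{tt})$, this gives
$(K^k)_t=n\xi_t(K^k-\epsilon)$, that is,
\begin{equation}\label{h}
K^k=\epsilon+he^{n\xi}\qquad\text{for a constant }h.
\end{equation}
Thus $h=e^{(2k-n)\xi}(1-\xi_t^2)^k-\epsilon e^{-n\xi}$ is the first integral of
\cite{CHY}, found earlier for $2k\ne n$ by Viaclovsky \cite{V}. In the form
\eqref{h} it is the analogue of Wheeler's relation for spherically symmetric
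solutions in Lovelock gravity \cite{W}.

Except in Theorem 3, we assume $\epsilon=\pm1$. Then \eqref{ode} has a constant
solution $\xi^*$ exactly when $\epsilon(n-2k)>0$. It gives the cylindrical
metric $e^{-2\xi^*}|x|^{-2}|dx|^2$, and it and its value of $h$ are given by
\[
e^{2k\xi^*}=\frac n{|n-2k|},\qquad
h^*=\frac{2k}{|n-2k|}\Big(\frac{|n-2k|}{n}\Big)^{\frac n{2k}} .
\]
The right side of \eqref{h} has a zero exactly when $\epsilon h<0$, namely
$\xi_0=-\frac1n\ln|h|$.

Each solution is taken on its maximal interval $(t_-,t_+)$. Its \emph{inner}
and \emph{outer ends} are $r_\mp=e^{t_\mp}$. The \emph{inversion}
$\xi(t)\mapsto\xi(-t)$, or $v(r)\mapsto r^2v(1/r)$, preserves \eqref{ode} and
$h$. Constant functions count as periodic. The letters $C$ and $\rho$ denote
positive constants, and $f_1\sim f_2$ means $f_1/f_2\to1$.

\begin{proposition}
Let $\xi$ be a solution of \eqref{ode}.
\begin{enumerate}
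\item $K$, and hence $1-\xi_t^2$, has a fixed sign $\delta=\pm1$. If
$\delta^k=\epsilon$, then $A_g\in\Gamma_k^+$ for $\delta=1$ and
$A_g\in\Gamma_k^-$ for $\delta=-1$.
\item If $h=0$, then $\delta^k=\epsilon$ and, up to inversion,
$v=(\rho^2+\delta r^2)/(2\rho)$. If $h\neq0$, then $g$ does not extend to a
$C^2$ metric across the origin.
\item If $\delta=1$, then
\begin{equation}\label{Phi}
h\le\Phi(\xi):=e^{(2k-n)\xi}-\epsilon e^{-n\xi},
\quad\text{with equality exactly where }\xi_t=0.
\end{equation}
When $\xi^*$ exists, $h^*$ is the maximum of $\Phi$ for $\epsilon=1$ and its
minimum for $\epsilon=-1$, and is attained only at $\xi^*$.
\item Either $\xi$ is defined on $\mathbb R$ and periodic, or $\xi_t$ has at
most one zero.
\end{enumerate}
\end{proposition}

By part 4, a non-periodic solution has a limit in $[-\infty,\infty]$ at each
end. The next proposition lists the possible limits.

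\begin{proposition}
Let $\xi$ be a non-periodic solution with $h\ne0$. Each of its ends is of one of
the following four types.
\begin{description}
\item[Type $\eZ$ (cylindrical).] $\xi\to\xi^*$. This requires $\delta=1$,
$\epsilon(n-2k)>0$ and $h=h^*$. The end is at $r=0$ or $r=\infty$, and
$v^{-2}\sim e^{-2\xi^*}r^{-2}$.
\item[Type $\eB$ (blow up of $v_{rr}$).] $\xi\to\xi_0$. This requires
$\epsilon h<0$. The end is at some $r_*\in(0,\infty)$, $v$ has a positive finite
limit, $v_r$ stays bounded, and $|v_{rr}|\sim C|r-r_*|^{-1+\frac1k}$. If $\xi$
is decreasing near the end, then $v_r\to0$ and we write $\eB_0$. If it is
increasing, then $rv_r/v\to2$ and we write $\eB_2$.
\item[Type $\eH$ (hyperbolic).] $\xi\to-\infty$. This requires $\delta=-1$. The
end is at some $r_*\in(0,\infty)$, and $v^{-2}\sim(r-r_*)^{-2}$.
\item[Type $\eP$ (pinched).] $\xi\to+\infty$. Put $m=\delta|h|^{1/k}$ and
$\alpha=2-\frac nk$.
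\begin{enumerate}
\item[(a)] If $2k<n$, this requires $\delta=-1$. The end is at some
$r_*\in(0,\infty)$, and $v^{-2}\sim C|r-r_*|^{\frac{4k}{n-2k}}$.
\item[(b)] If $2k=n$, this requires $m\le1$. Up to inversion the end is at
$r=0$. For $m<1$ it is conical: $v^{-2}\sim Cr^{2(\sqrt{1-m}-1)}$. For $m=1$ we
have $\epsilon=-1$ and $v^{-2}\sim Cr^{-2}(\ln\frac1r)^{-\frac2k}$.
\item[(c)] If $2k>n$, then up to inversion the end is at $r=0$,
\[
v^{-2}=\rho^{-2}\Big\{1-m\frac{k}{2k-n}\Big(\frac r\rho\Big)^{\alpha}
+o(r^\alpha)\Big\},
\]
and $g$ extends to a $C^{0,\alpha}$ metric across the origin. Moreover
$|v_r|/r\sim Cr^{-n/k}$. If $k<n$, then $|v_{rr}|\sim Cr^{-n/k}$. If $k=n$, then
$v_{rr}$ stays bounded.
\end{enumerate}
\end{description}
The metric is complete at ends of type $\eZ$, $\eH$, and $\eP$(b) with $m=1$. All
the other ends are incomplete and have finite volume.
\end{proposition}

We can now state the classification, with the cases numbered as in \cite{CHY}.
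It holds up to inversion. ``Ends $(\mathrm X,\mathrm Y)$'' means that the inner
end has type X and the outer end has type Y, with all the properties given in
Proposition 2.

\begin{theorem}
For $\epsilon=1$, every solution appears in the following list.
\begin{description}
\item[Case I.] $1-\xi_t^2>0$. Here $A_g\in\Gamma_k^+$.
\begin{enumerate}
\item If $h=0$, then $v^{-2}=\big(\frac{2\rho}{\rho^2+r^2}\big)^2$ on
$\mathbb R^n$, and $g$ is the round metric.
\item If $h<0$, then $0<r_-<r_+<\infty$, with ends $(\eB_0,\eB_2)$.
\item If $h>0$, then the domain is $\mathbb R^n\setminus\{0\}$.
\begin{enumerate}
\item If $2k<n$, then $h\le h^*$, $\xi$ is periodic and $g$ is complete. For
$h=h^*$, $g$ is the cylindrical metric.
\item If $2k=n$, then $h<1$ and the ends are $(\eP,\eP)$. They are conical, with
$v^{-2}\sim Cr^{-2(1\mp\sqrt{1-h^{1/k}})}$ at $0$ and $\infty$ respectively, and
$g$ is incomplete and has finite volume.
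\item If $2k>n$, then the ends are $(\eP,\eP)$, and $g$ extends to a
$C^{0,2-\frac nk}$ metric on $\mathbb S^n$.
\end{enumerate}
\end{enumerate}
\item[Case II.] $1-\xi_t^2<0$ and $k$ even. Here $A_g\in\Gamma_k^-$ and
$r_+<\infty$.
\begin{enumerate}
\item If $h=0$, then $g$ is the hyperbolic metric on $|x|<r_+$.
\item If $h<0$, then $r_->0$, with ends $(\eB_0,\eH)$.
\item If $h>0$, then the ends are $(\eP,\eH)$; $r_->0$ for $2k<n$, and $r_-=0$
for $2k\ge n$.
\end{enumerate}
\item[Case III.] $1-\xi_t^2<0$ and $k$ odd. Here $h<0$, $r_+<\infty$, and the
ends are $(\eP,\eB_0)$; $r_->0$ for $2k<n$, and $r_-=0$ for $2k\ge n$.
\end{description}
\end{theorem}

\begin{remark}
Theorem 1 and Proposition 2 contain Theorem 1 and Remark 2 of \cite{CHY}, with
one correction. There $v_{rr}$ is said to blow up at every end of type
$\eP$(c). This is true for $k<n$ and false for $k=n$. For $k=n$ the Hessian of
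$v$ still blows up, through its eigenvalue $v_r/r$, and the regularity
$C^{2-n/k}$ has to be read as Lipschitz.
\end{remark}

\begin{theorem}
For $\epsilon=-1$, every solution appears in the following list.
\begin{description}
\item[Case I.] $1-\xi_t^2>0$. Here $h>0$.
\begin{enumerate}
\item If $2k<n$, the ends are $(\eB_2,\eB_0)$.
\item If $2k=n$, the ends are
\begin{enumerate}
\item $(\eP,\eB_0)$, with $\eP$ conical, if $h<1$;
\item $(\eP,\eB_0)$, with $\eP$ logarithmic and complete, if $h=1$;
\item $(\eB_2,\eB_0)$ if $h>1$.
\end{enumerate}
\item If $2k>n$, one of the following holds:
\begin{enumerate}
\item $h<h^*$, with ends $(\eP,\eB_0)$;
\item $h=h^*$ and $\xi_{tt}<0$, with ends $(\eZ,\eB_0)$;
\item $h=h^*$ and $\xi_{tt}>0$, with ends $(\eP,\eZ)$;
\item $h=h^*$ and $\xi\equiv\xi^*$;
\item $h>h^*$ and $\xi_{tt}<0$, with ends $(\eB_2,\eB_0)$;
\item $h>h^*$ and $\xi_{tt}>0$, with ends $(\eP,\eP)$, so that $g$ extends to a
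$C^{0,2-\frac nk}$ metric on $\mathbb S^n$.
\end{enumerate}
\end{enumerate}
\item[Cases II and III.] $1-\xi_t^2<0$, with $k$ odd in Case II and $k$ even in
Case III. The conclusions are those of the same case of Theorem 1, with $-h$ in
place of $h$.
\end{description}
\end{theorem}

For completeness we include $\epsilon=0$, adding to the list in \cite{CHY} the
solutions for $2k=n$; see also \cite{LN1}.

\begin{theorem}
Let $\epsilon=0$ and $\gamma=1-\frac n{2k}$. If $\gamma=0$, every solution $\xi$
is affine. If $\gamma\ne0$, every solution is, up to an additive constant, one of
\[
\pm t,\qquad \gamma^{-1}\ln|\sinh\gamma(t-t_0)|,\qquad
\gamma^{-1}\ln\cosh\gamma(t-t_0).
\]
\end{theorem}

\section{Proofs}

\begin{proof}[Proof of Proposition 1]
1. Since $k\ge2$ and $\epsilon\ne0$, \eqref{ode} excludes $K=0$. So \eqref{ode}
can be solved for $\xi_{tt}$, and is a smooth ODE on the region $\xi_t^2\ne1$. By
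\eqref{sl}, the quotient of $\sigma_l(A_g)$ by $2^{-l}\binom nlK^l$ is an affine
function of $l$. It equals $1$ at $l=0$ and $\epsilon K^{-k}$ at $l=k$. If
$\delta^k=\epsilon$, it is therefore positive for $0\le l\le k$.

2. If $h=0$, then $K^k=\epsilon$, so $K=\delta$, and \eqref{ode} becomes
$\xi_{tt}=1-\xi_t^2$, or $(e^\xi)_{tt}=e^\xi$. Thus $v=c_0+c_1r^2$, and
$4c_0c_1=K=\delta$. Inversion exchanges $c_0$ and $c_1$, so we may take
$c_0=\rho/2>0$. If $g$ is $C^2$ across the origin, then $K$ stays bounded there
while $\xi\to\infty$, and \eqref{h} gives $h=0$.

3. By \eqref{h}, the inequality \eqref{Phi} says $K^k\le e^{2k\xi}$, which is
clear from \eqref{K}. The rest follows from
$\Phi'(\xi)=e^{-n\xi}\big[n\epsilon+(2k-n)e^{2k\xi}\big]$.

4. If $\xi_t(\tau)=0$, then $\xi(2\tau-t)$ is a maximal solution with the same
data at $\tau$. So $\xi$ and its domain are invariant under reflection about
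$\tau$. Two different reflections compose to a translation.
\end{proof}

\begin{proof}[Proof of Proposition 2]
Fix an end. Near it $\xi_t$ has one sign, and $\xi$ tends to some
$c\in[-\infty,\infty]$. We use the following consequence of the mean value
theorem.
\begin{itemize}
\item[$(*)$] If $w>0$, $w\to0$ and $|w_t|\to a\in(0,\infty)$ at the end, then the
end is at a finite $t_*=\ln r_*$, and $w\sim a|t-t_*|\sim a|r-r_*|/r_*$.
\end{itemize}

\emph{Suppose $c$ is finite and $\epsilon+he^{nc}\ne0$.} Then $K$ has a nonzero
limit, so $\xi_t$ and $\xi_{tt}$ have finite limits by \eqref{K} and
\eqref{ode}. If the end were at a finite $t$, the solution would continue past
it. So $|t|\to\infty$, and both limits must be zero. Passing to the limit in
\eqref{K}, \eqref{ode} and \eqref{h} gives $\delta=1$, $c=\xi^*$ and $h=h^*$.
This is type $\eZ$.

\emph{Suppose $c=\xi_0$.} Then $K\to0$ and $\xi_t\to\pm1$. Apply $(*)$ to
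$w=|K|^k$, for which $|w_t|=n|\xi_t|\,|K^k-\epsilon|\to n$. By \eqref{ode},
$|\xi_{tt}|\sim Cw^{-1+1/k}$. With \eqref{v}, this gives type $\eB$.

\emph{Suppose $c=-\infty$.} Then $K\to\delta$, so $w=e^\xi=v/r$ satisfies
$w_t^2=w^2-K\to-\delta$. Hence $\delta=-1$, and $(*)$ gives $v\sim|r-r_*|$. This
is type $\eH$.

\emph{Suppose $c=+\infty$.} Near the end, \eqref{K} and \eqref{h} give
\begin{equation}\label{P}
1-\xi_t^2=me^{-\alpha\xi}\big(1+\epsilon h^{-1}e^{-n\xi}\big)^{1/k}.
\end{equation}
If $\alpha<0$, then $w=e^{\alpha\xi/2}\to0$ and $w_t^2\to-\alpha^2m/4$. So
$\delta=-1$, and (a) follows from $(*)$ and $v^{-2}=r^{-2}w^{-4/\alpha}$.

Let $\alpha\ge0$, and invert if necessary so that the end is the inner one. By
\eqref{P}, $\xi_t\to-\beta\le0$, where $\beta^2=1-m$ if $\alpha=0$, and $\beta=1$
if $\alpha>0$. As $\xi_t$ is bounded and $\xi\to\infty$, the end is at
$t=-\infty$.

If $\beta=0$, then $n=2k$ and $m=1$, so $h=1$ by \eqref{h}, and \eqref{P} forces
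$\epsilon=-1$. It then gives $\xi_t^2\sim e^{-2k\xi}/k$, that is,
$(e^{k\xi})_t\to-\sqrt k$. So $e^{k\xi}\sim\sqrt k\,|t|$, which is (b) for $m=1$.

If $\beta>0$, then $\xi\sim\beta|t|$, and \eqref{P} shows that
\begin{equation}\label{beta}
(\xi+\beta t)_t=\frac{\beta^2-\xi_t^2}{\beta-\xi_t}
\end{equation}
decays exponentially in $|t|$. So $\xi+\beta t$ has a finite limit $\ln\rho$, and
$v\sim\rho r^{1-\beta}$. This completes (b).

In (c) we have $\beta=1$ and $e^{-\xi}\sim r/\rho$, so \eqref{P} and \eqref{beta}
give
\[
q:=\frac{rv_r}v=1+\xi_t\sim\frac m2\Big(\frac r\rho\Big)^\alpha,
\qquad\text{hence}\qquad (v^{-2})_r\sim-m\rho^{-2-\alpha}r^{\alpha-1}.
\]
The first relation gives the rate for $v_r/r$. Integrating the second gives the
expansion and, since $0<\alpha\le1$, the $C^{0,\alpha}$ bound. Finally,
\eqref{ode} divided by $2kK^k$ reads
$\xi_{tt}=q(2-q)\big(\frac\alpha2+O(r^n)\big)$, so by \eqref{v}
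\[
\frac{r^2v_{rr}}{v}=\xi_{tt}+q(q-1)=q\big(\alpha-1+O(r^\alpha)\big).
\]
This proves the claims on $v_{rr}$, because $\alpha=1$ exactly when $k=n$.

The statements on completeness and volume follow by inserting these asymptotics
in the radial length $\int v^{-1}dr$ and the volume $\int v^{-n}dx$.
\end{proof}

In the next two proofs, a limit is called \emph{available} if it meets the
requirement stated for it in Proposition 2 and is compatible with the known
bounds on $\xi$.

\begin{proof}[Proof of Theorem 1]
Proposition 1 gives the $\Gamma_k^\pm$ statements and settles $h=0$, which cannot
occur in Case III. Let $h\ne0$. The domain of a non-periodic solution can be read
from the types of its ends, so it is enough to find these types.

\noindent{\bf Case I.} Suppose first that $h>0$ and $2k<n$. By \eqref{Phi},
$h\le\Phi(\xi)\le h^*$, and $h=h^*$ forces $\xi\equiv\xi^*$. If $h<h^*$, no limit
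is available, so $\xi$ is periodic. In both situations $\xi$ is bounded on
$\mathbb R$, so $g=e^{-2\xi}(dt^2+d\omega^2)$ is complete.

Otherwise either $2k\ge n$, or $h<0$ and so $0<K<1$. The right side of
\eqref{ode} is then positive, so $\xi_{tt}>0$ and $\xi$ is not periodic. If
$h<0$, then $\xi<\xi_0$ by \eqref{h}, and $\xi_0$ is the only available limit.
The ends are $(\eB_0,\eB_2)$. If $h>0$, then $+\infty$ is the only available
limit, and the ends are $(\eP,\eP)$. For $2k=n$, \eqref{Phi} gives
$h\le1-e^{-n\xi}<1$.

\noindent{\bf Cases II and III.} We allow both signs of $\epsilon$ here. In both
theorems, Case II means $\epsilon K^k>0$ and Case III means $\epsilon K^k<0$.
Since $|\xi_t|>1$, after an inversion $\xi$ decreases strictly from one to another
of the values $+\infty$, $\xi_0$, $-\infty$.

If $\epsilon h>0$, then \eqref{h} puts us in Case II. There is no $\xi_0$, so the
ends are $(\eP,\eH)$. If $\epsilon h<0$, then \eqref{h} reads
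$\epsilon K^k=1-e^{n(\xi-\xi_0)}$. So in Case II we have $\xi<\xi_0$, and the ends
are $(\eB_0,\eH)$. In Case III we have $\xi>\xi_0$, and the ends are
$(\eP,\eB_0)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Only Case I is left. There \eqref{h} gives $h>0$ and $\xi>\xi_0$.

Suppose $2k<n$, or $2k=n$ and $h>1$. By \eqref{ode}, $\xi_{tt}<0$, so $\xi$ is not
periodic. The only available limit is $\xi_0$, and the ends are $(\eB_2,\eB_0)$.

Suppose $2k=n$ and $h\le1$, or $2k>n$ and $h<h^*$. Then $\Phi>h$ everywhere, so
$\xi_t\ne0$ by \eqref{Phi}. The only available limits are $+\infty$ and $\xi_0$,
and after an inversion the ends are $(\eP,\eB_0)$.

Suppose finally $2k>n$ and $h\ge h^*$. If $\xi=\xi^*$ at some point, then
\eqref{Phi} gives $h=h^*$ and $\xi_t=0$ there, so $\xi\equiv\xi^*$ by uniqueness.
This is (d). Otherwise $\xi$ stays on one side of $\xi^*$. The right side of
\eqref{ode} equals $(2k-n)(K^k-e^{2k\xi^*})$, and
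\[
K^k\le e^{2k\xi}<e^{2k\xi^*}\ \text{ if }\xi<\xi^*,\qquad
K^k>h^*e^{n\xi^*}-1=e^{2k\xi^*}\ \text{ if }\xi>\xi^*.
\]
So $\xi_{tt}$ has the sign of $\xi-\xi^*$, and $\xi$ is not periodic. If $h>h^*$,
the only available limit is $\xi_0$ on the lower side and $+\infty$ on the upper
side. This gives (e) and (f). If $h=h^*$, the limit $\xi^*$ is available as well,
and $\xi_t\ne0$ because $\Phi(\xi)>h$. This gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem 3]
By \eqref{h}, either $K\equiv0$, and then $\xi_t\equiv\pm1$, or $K$ never
vanishes. In the second case \eqref{ode} becomes $\xi_{tt}=\gamma(1-\xi_t^2)$.
For $\gamma=0$, $\xi$ is affine. For $\gamma\ne0$, the function $w=e^{\gamma\xi}$,
which is the conformal factor used in \cite{CM}, satisfies $w_{tt}=\gamma^2w$. So
$w$ is a positive multiple of $e^{\pm\gamma t}$, $|\sinh\gamma(t-t_0)|$ or
$\cosh\gamma(t-t_0)$.
\end{proof}

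\end{document}
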